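# The Largest Possible Rate for Charged-Majoron Double-Beta Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

Double-beta experiments routinely search for the charged majoron of Burgess and Cline, a Nambu-Goldstone boson which carries two units of a conserved lepton number. Its emission rate has been evaluated for one model, and it has remained open whether other models could give more. We bound the tree-level rate in every renormalizable theory built from electroweak singlets, for any symmetry group and any number of neutrinos. Let $g$ be the largest Yukawa coupling of the majoron and $U^2$ the total mixing of $\nu_e$ with massive neutrinos. We find: (1) at every virtual-neutrino momentum $P$ the effective coupling is at most $\frac{27}{128}\,gU^2$; (2) it is also at most $\frac{3\sqrt3}{8}\,U^2P/f$, where $f$ is the symmetry-breaking scale; (3) both constants are the best possible, since the original model reaches them in the limit of small mixing; and (4) the amplitude vanishes unless $\nu_e$ mixes with two different nonzero masses. For neutrinos heavier than the pion, lepton universality and published matrix elements then give $T_{1/2}(^{136}{\rm Xe})\ge1.0\times10^{25}\,{\rm y}/(\kappa g)^2$, where $\kappa\ge1$ measures cancellations in the nuclear matrix element. The direct limit is $6.3\times10^{23}$ y.

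## 1. Introduction and Summary

Several experiments have now measured the two-neutrino double-beta ($\beta\beta$) spectrum well enough to look for small distortions of its shape [1], [2]. One possible cause is the emission of a light scalar, the majoron [3], in place of the two antineutrinos. Such decays are labelled by a spectral index $n$, the power of the missing energy which multiplies the electron phase space.

Ordinary majoron models (OMM's) give $n=1$. Burgess and Cline [4] introduced a second class, the charged majoron models (CMM's), in which lepton number is exact and the emitted particle is a Nambu-Goldstone boson with $L=-2$. These models need no fine-tuning to keep the boson light or to forbid neutrinoless decay, and they give $n=3$. The same authors argued that an observable rate calls for a neutrino of a few hundred MeV, and gave an example based on $SU(2)\times U(1)$. Further classes followed [5].

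Later work on the charged-majoron rate has taken two forms. Hirsch *et al.* [6] and Kotila, Barea and Iachello [7] computed matrix elements and phase-space factors for a constant effective coupling $\langle g\rangle$, which is the parameter that experiments now limit. Barbero, Cline, Krmpotić and Tadić [8] evaluated the $SU(2)\times U(1)$ example itself. Refs. [6] and [8] concluded that the rate is small unless mixing and couplings are large. Ref. [8] left open whether other CMM's might escape the suppression by the mixing angle. Recent effective-theory studies [9] treat the scalar's couplings as free parameters. We know of no bound on $\langle g\rangle$ which covers the whole class.

Here we obtain such bounds, with their exact constants, for all CMM's whose new fields are electroweak singlets. We show that $\langle g\rangle$ is a nuclear average of a function $\Phi(s)$, where $s=P^2$ is the squared Euclidean momentum of the virtual neutrino. Let $M_i$ be the nonzero neutrino masses, $V_{ei}$ their mixings with $\nu_e$, and $U^2=\sum_i|V_{ei}|^2$. Our main results, valid at tree level for every $s>0$, are:

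• *1:* Every such model satisfies
$$|\Phi(s)|\le\frac{27}{128}\,gU^2,\qquad |\Phi(s)|\le\frac{3\sqrt3}{8}\,\frac{U^2\sqrt s}{f}.$$

• *2:* Neither constant can be lowered. For small mixing the first bound is reached by the model of ref. [4] with two Dirac neutrinos of masses $(\sqrt{13}\mp2)\sqrt{s/3}$. No larger group or longer list of neutrinos can improve on it.

• *3:* The mass window of ref. [4] follows from the inequality
$$|\Phi(s)|\le g\sum_i|V_{ei}|^2\,\frac{sM_i^2}{(s+M_i^2)^2}.$$
However, one Dirac neutrino in this window is never enough. At least two different masses must mix with $\nu_e$.

Section (2) defines the models and the parameters $g$, $f$ and $U$. Section (3) puts the amplitude into a form that does not refer to the group. Section (4) treats OMM's as a short first application, and Section (5) proves the results above. Section (6) converts them into half-lives. Two supporting calculations are left to the Appendices.

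## 2. General Considerations

### *2.1) The Measured Coupling*

Limits on the $n=3$ decay are conventionally expressed through
$$T_{1/2}^{-1}=G_3\,|{\cal M}|^2\,|\langle g\rangle|^2, \tag{1}$$
where $G_3$ is a phase-space factor and ${\cal M}$ is a nuclear matrix element computed with massless neutrino propagators.

The strongest direct limit we know of is that of EXO-200, $T_{1/2}(^{136}{\rm Xe})>6.3\times10^{23}$ y at 90% c.l. [1]. With the inputs of Table 1 below it corresponds to
$$|\langle g\rangle|<5.1\times10^{-3}. \tag{2}$$
Our task is to find how large $\langle g\rangle$ can be in an actual theory.

### *2.2) The Class of Models*

We add to the standard model any finite number of electroweak-singlet fields with renormalizable interactions. All neutral fermions are collected into a column $\nu$ of Majorana spinors. Their masses and their couplings to the emitted singlet scalar $\varphi$ are
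$${\cal L}=-\tfrac12\,\bar\nu\,(m\gamma_L+m^*\gamma_R)\,\nu-\tfrac12\left[\bar\nu\,(a\gamma_L+b\gamma_R)\,\nu\,\varphi^*+{\rm h.c.}\right], \tag{3}$$
where $m$, $a$ and $b$ are complex symmetric matrices.

Let $e$ be the real unit vector in flavour space which picks out $\nu_e$. A singlet scalar has no renormalizable coupling to a lepton doublet, so
$$ae=be=0. \tag{4}$$
We measure the strength of the couplings by
$$g=\max(\|a\|,\|b\|), \tag{5}$$
where $\|\cdot\|$ is the largest singular value. Thus $g$ is the largest Yukawa coupling in any basis, and $|\alpha^Ta\beta|\le g|\alpha||\beta|$ for all vectors $\alpha,\beta$, and likewise for $b$.

In a CMM, $\varphi$ is the Nambu-Goldstone boson of a broken generator which acts on the left-handed fermions as a matrix $q$, not necessarily hermitian. A constant $\varphi$ merely rotates the mass matrix, and so [4]
$$a=-\frac if\,(q^Tm+mq),\qquad b=\frac if\,(qm^*+m^*q^T). \tag{6}$$
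We fix the normalization of $f$ by choosing $\|q\|=1$.

The generator commutes with the electroweak group, so it can connect $\nu_e$ only to members of lepton doublets. It also changes lepton number by two units, and no doublet differs from $\nu_e$ by that amount. Hence [4]
$$e^Tq=0. \tag{7}$$
Eqs. (4), (6) and (7) are all that we shall use about the model.

If there are several bosons with $L=-2$, their leading emission amplitudes differ only by constant factors. A unitary change of basis then leaves a single emitted combination, which we call $\varphi$.

### *2.3) Masses and Mixings*

The squared masses are the eigenvalues of the hermitian matrix $H=mm^*$. We neglect the masses of the three known neutrinos and decompose $e$ into orthogonal eigenvectors of $H$:
$$e=z+v,\qquad v=\sum_ie_i,\qquad Hz=0,\qquad He_i=M_i^2e_i,\quad M_i>0. \tag{8}$$
Then $|e_i|=|V_{ei}|$ and $|v|^2=U^2$. None of the upper bounds below assumes that $U$ is small.

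## 3. General Properties of the Decay Amplitude

We work at tree level in the new interactions. As in refs. [4], [6]–[8], we consider $0^+\to0^+$ transitions and keep the leading order in the momenta of the emitted particles.

### *3.1) The Neutrino Line*

For $s>0$ define the three vectors
$$r=(s+H)^{-1}e,\qquad t=m^*r,\qquad y=mt=e-sr, \tag{9}$$
and the numbers $x_i=M_i^2/(s+M_i^2)$, which lie between 0 and 1. Eq. (8) gives $y=\sum_ix_ie_i$. Since $|t|^2=r^\dagger Hr$, we have
$$|y|^2=\sum_i|V_{ei}|^2x_i^2,\qquad s|t|^2=\sum_i|V_{ei}|^2x_i(1-x_i). \tag{10}$$

Let the neutrino line which joins the two weak vertices carry mean momentum $\ell$, with $s=-\ell^2$, and emit a scalar of momentum $k$. Appendix A shows that, up to a phase, this line equals
$$\Sigma=\frac{A(s)-B(s)}{s}+\frac{B(s)}{2s^2}\,[\not\!\ell,\not\!k]+O(k^2), \tag{11}$$
where
$$A(s)=s\,t^Ta\,t,\qquad B(s)=s^2\,r^Tb\,r=y^Tb\,y. \tag{12}$$
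The last equality uses $be=0$. From eq. (10) we obtain
$$|A|\le g\sum_i|V_{ei}|^2x_i(1-x_i),\qquad |B|\le g\sum_i|V_{ei}|^2x_i^2. \tag{13}$$

### *3.2) Two Consequences of the Broken Symmetry*

For a CMM we insert eq. (6) into eq. (12). Using $t^Tm=y^T$ and $sr=e-y$ gives
$$A=-\frac{2is}{f}\,y^Tq\,t,\qquad B=\frac{2is}{f}\,(e-y)^Tq\,t.$$
These are equal by eq. (7). We call their common value $\Phi$:
$$\Phi(s)=s\,t^Ta\,t=y^Tb\,y=-\frac{2is}{f}\,y^Tq\,t. \tag{14}$$
The first term of eq. (11) therefore vanishes. This is the cancellation, found in ref. [4], which raises the spectral index to 3. We shall exploit the fact that it also gives three different expressions for the surviving term, each of which yields a bound.

The second consequence concerns the massless states. Since $|m^*z|^2=z^\dagger Hz=0$, eq. (6) implies $z^Tbz=0$. Together with $v=e-z$ and $be=0$, this gives a sum rule for the massive states:
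$$v^Tb\,v=0. \tag{15}$$
If the light neutrinos have masses up to $m_\nu$, the left side is at most $2m_\nu/f$ in magnitude. This is of order $10^{-9}$ for $f\sim100$ MeV.

### *3.3) The Nuclear Weight*

Contracting the second term of eq. (11) with the nuclear currents gives the amplitude of ref. [4]. In our notation it is proportional to
$$\int d^4\ell\;\boldsymbol\ell^{\,2}\,(w_5+w_6)\,\frac{\Phi(s)}{s^2}, \tag{16}$$
where $w_5$ and $w_6$ are the form factors of the antisymmetric part of the nuclear two-current matrix element.

The singularities of these form factors in $\ell^0$ lie at plus and minus the intermediate-state excitation energies, with the Feynman prescription. We may therefore rotate $\ell^0=i\ell_4$, after which $s=\ell_4^2+\boldsymbol\ell^{\,2}$ is positive.

The matrix element ${\cal M}$ of eq. (1) is the case $\Phi=1$. Appendix B checks this normalization against ref. [7]. Let $d\rho(s)$ be the fraction of that matrix element which comes from the interval $ds$. Then
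$$\langle g\rangle=\int d\rho(s)\,\Phi(s),\qquad\int d\rho=1. \tag{17}$$
The weight $\rho$ depends on the nucleus alone. It need not be positive, so we define
$$\kappa=\int|d\rho|,\qquad\bar P=\int|d\rho|\,\sqrt s. \tag{18}$$
We have $\kappa\ge1$, with equality when the integrand of ${\cal M}$ has one sign. Eq. (17) requires neither the closure nor the impulse approximation.

## 4. Ordinary Majoron Models

For a scalar which does not satisfy eqs. (6) and (7), the first term of eq. (11) generically survives. The $n=1$ coupling at momentum $\sqrt s$ is then $B-A$. Adding the two inequalities (13) gives
$$|B-A|\le g\sum_i|V_{ei}|^2\,\frac{M_i^2}{s+M_i^2}. \tag{19}$$
This is a quantitative form of the observation in ref. [4] that light neutrinos alone cannot mediate the emission of a singlet scalar.

The renormalizable OMM of that paper shows that eq. (19) is sharp. It has two singlets $S_\pm$ of lepton number $\pm1$, mass terms $\nu_eS_-$ and $S_+S_-$, and hence one Dirac neutrino. The nonzero couplings are $b_{S_+S_+}$ and $a_{S_-S_-}$, which we set equal to $g$ and $-g$. Then $B=gU^2(1-U^2)x^2$ and $A=-gU^2x(1-x)$, so
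$$B-A=gU^2x\,(1-U^2x).$$
This saturates eq. (19) for all $s$ at once as $U\to0$.

An OMM can thus reach the full value $gU^2$ with one sufficiently heavy neutrino. We now show that a CMM cannot.

## 5. Charged Majoron Models

It is convenient to regard $|V_{ei}|^2/U^2$ as a probability distribution over the massive states. We write $\bar x$ and $\sigma^2$ for the mean and variance of $x_i$ in this distribution. For any real $c$,
$$|y-cv|^2=U^2\left[(\bar x-c)^2+\sigma^2\right]. \tag{20}$$
Because $b$ is symmetric, the sum rule (15) allows us to write
$$\Phi=(y-cv)^T\,b\,(y+cv) \tag{21}$$
with $c$ chosen freely.

### *5.1) The Mass Window*

Since $\Phi=A$, eq. (13) gives
$$|\Phi(s)|\le g\sum_i|V_{ei}|^2\,\frac{sM_i^2}{(s+M_i^2)^2}=gU^2\left(\bar x-\bar x^2-\sigma^2\right). \tag{22}$$
The term belonging to each neutrino peaks at $M_i^2=s$. It falls as $M_i^2/s$ on one side and as $s/M_i^2$ on the other. Interference between states cannot defeat this behaviour, since eq. (22) already includes it.

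Eq. (22) also shows that $\Phi$ vanishes as $s\to0$ and as $s\to\infty$. No model in the class has a nonzero constant coupling, so the experimental $\langle g\rangle$ must always be read as the average (17).

### *5.2) The Need for Two Masses*

Take $c=\bar x$ in eq. (21). The first vector has length $U\sigma$ and the second has length at most $2U$, so $|\Phi|\le2gU^2\sigma$.

Suppose the massive states which mix with $\nu_e$ lie between $M_{\min}$ and $M_{\max}$. A standard deviation is at most half the range, and so
$$2\sigma\le\frac{s\,(M_{\max}^2-M_{\min}^2)}{(s+M_{\max}^2)(s+M_{\min}^2)}.$$
The right side is largest at $s=M_{\min}M_{\max}$. Therefore
$$|\Phi(s)|\le gU^2\,\frac{M_{\max}-M_{\min}}{M_{\max}+M_{\min}}. \tag{23}$$
A single Dirac neutrino gives no amplitude, whatever its mass. The same is true of any degenerate set of neutrinos. Ref. [8] noticed this cancellation in the $SU(2)\times U(1)$ model, and eq. (23) shows that it is general.

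### *5.3) The Largest Coupling*

Eq. (22) favours a small variance, while the sum rule demands a large one. The maximum is set by the balance between the two. We claim that
$$\boxed{\;|\Phi(s)|\le\frac{27}{128}\,gU^2.\;} \tag{24}$$

First suppose that $\sigma>\bar x$. Then eq. (22) gives
$$\frac{|\Phi|}{gU^2}\le\bar x-2\bar x^2\le\frac18,$$
which is less than $27/128$.

Now suppose that $\sigma\le\bar x$, and choose $c=\sqrt{\bar x^2-\sigma^2}$. Eq. (20) gives $|y\mp cv|^2=2U^2\bar x(\bar x\mp c)$. The product of these two quantities is $4U^4\bar x^2\sigma^2$, so eq. (21) yields
$$|\Phi|\le2gU^2\,\bar x\,\sigma. \tag{25}$$
Put $\xi=\sqrt{\bar x}$. If $\sigma\le\xi-\xi^2$, eq. (25) gives
$$\frac{|\Phi|}{gU^2}\le2\xi^3(1-\xi).$$
If instead $\sigma\ge\xi-\xi^2$, eq. (22) gives
$$\frac{|\Phi|}{gU^2}\le\xi^2-\xi^4-(\xi-\xi^2)^2=2\xi^3(1-\xi).$$
The function $\xi^3(1-\xi)$ has its maximum, $27/256$, at $\xi=3/4$. This proves eq. (24). Equality requires $\bar x=9/16$ and $\sigma=3/16$.

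### *5.4) The Symmetry-Breaking Scale*

The third expression in eq. (14) gives a bound which does not involve $g$. Let $\eta^2=\bar x^2+\sigma^2$, so that $\bar x\le\eta\le1$. By eq. (10),
$$|y|^2=U^2\eta^2,\qquad s|t|^2=U^2(\bar x-\eta^2)\le U^2\eta(1-\eta).$$
Since $\|q\|=1$, it follows that
$$|\Phi|\le\frac{2s}{f}\,|y|\,|t|\le\frac{2U^2\sqrt s}{f}\,\sqrt{\eta^3(1-\eta)}.$$
Using $\eta^3(1-\eta)\le27/256$ once more, we obtain
$$\boxed{\;|\Phi(s)|\le\frac{3\sqrt3}{8}\,\frac{U^2\sqrt s}{f}.\;} \tag{26}$$

### *5.5) A Model Which Reaches Both Bounds*

Consider the $SU(2)\times U(1)$ model of ref. [4]. Its left-handed sterile fermions are two $SU(2)$ singlets $S_\pm$ and a doublet $(N_-,N_+)$, where the subscripts give the lepton number. There is also a scalar doublet $(\varphi,\phi_0)$ with $\langle\phi_0\rangle=f$. After electroweak symmetry breaking,
$$-{\cal L}=m_D\,\nu_eS_-+M\,S_+S_-+g_+S_+(N_-\phi_0-N_+\varphi)+g_-S_-(N_-\varphi^*+N_+\phi_0^*)+{\rm h.c.} \tag{27}$$
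We take all parameters positive and set $g_+=g_-=g$ and $\mu=gf$.

The nonzero couplings are $a_{S_-N_-}=g$ and $b_{S_+N_+}=-g$, together with their transposes. Thus $\|a\|=\|b\|=g$. Eq. (6) holds with a matrix $q$ whose only entry is $q_{N_+N_-}=i$, so $f$ is correctly normalized.

The Dirac mass matrix, with rows $(\nu_e,S_+,N_+)$ and columns $(S_-,N_-)$, is
$$D=\begin{pmatrix}m_D&0\\ M&\mu\\ \mu&0\end{pmatrix}.$$
The massless state is proportional to $(\mu,0,-m_D)$, and so $U^2=m_D^2/(m_D^2+\mu^2)$. In the $(S_-,N_-)$ basis,
$$t=(s+D^TD)^{-1}D^Te=\frac{m_D}{\Delta}\begin{pmatrix}s+\mu^2\\-M\mu\end{pmatrix},\qquad\Delta=(s+\mu^2)(s+\mu^2+m_D^2)+sM^2.$$
Eq. (14) then gives $\Phi=-2g\,m_D^2M\mu\,s(s+\mu^2)/\Delta^2$, which has one sign for all $s$. As $U\to0$,
$$\frac{|\Phi(s)|}{gU^2}\;\to\;\frac{2M\mu^3\,s\,(s+\mu^2)}{\left[(s+\mu^2)^2+sM^2\right]^2}, \tag{28}$$
with relative corrections of order $U^2$. In the same limit the two Dirac masses obey $M_1M_2=\mu^2$ and $M_2-M_1=M$.

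At fixed $s$ and $\mu$, eq. (28) is largest for $M=(s+\mu^2)/\sqrt{3s}$. There
$$\frac{|\Phi|}{U^2}\;\to\;\frac{3\sqrt3}{8}\,\frac{g\,\mu^3\sqrt s}{(s+\mu^2)^2}=\frac{3\sqrt3}{8}\,\frac{\sqrt s}{f}\left(\frac{\mu^2}{s+\mu^2}\right)^2. \tag{29}$$
The second form approaches the bound (26) for $\mu^2\gg s$. The first form equals $\frac{27}{128}g$ at $\mu^2=3s$, which is the bound (24). Neither constant can therefore be lowered.

The masses which saturate eq. (24) are
$$M_{1,2}=\frac{\sqrt{13}\mp2}{\sqrt3}\,\sqrt s\;\simeq\;0.93\sqrt s,\quad3.24\sqrt s. \tag{30}$$
Ref. [8] found the largest rate by sending the heavier mass to infinity at fixed $g_+$ and maximal mixing of the two heavy states. That limit requires $g_-/g_+\to\infty$. When both couplings are bounded, the best mass ratio is about 3.5.

### *5.6) A Spread of Nuclear Momenta*

A real nucleus samples a range of $s$, so eq. (24) cannot be saturated throughout the integral (17). The same model nevertheless remains close to the best.

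Suppose that all massive states lie above some threshold $M_0$, and define
$$K(M)=\int|d\rho|\,\frac{sM^2}{(s+M^2)^2},\qquad K_0=\max_{M\ge M_0}K(M).$$
By eq. (22), every model obeys
$$|\langle g\rangle|\le g\sum_i|V_{ei}|^2K(M_i)\le gU^2K_0. \tag{31}$$

Now take $M_2=3M_1$ in eq. (28), and write $\tau=M_1^2/s$. The result is
$$\frac{|\Phi|}{gU^2}\;\to\;\frac{12\sqrt3\;\tau(1+3\tau)}{(1+9\tau)^2}\cdot\frac{sM_1^2}{(s+M_1^2)^2}. \tag{32}$$
Since $27\tau(1+3\tau)-(1+9\tau)^2=9\tau-1$, the first factor is at least $4\sqrt3/9\simeq0.77$ whenever $\sqrt s\le3M_1$.

Choose $M_1$ to be the mass at which $K_0$ is attained. For any positive weight confined to $\sqrt s\le3M_0$, the two-neutrino model at small mixing then gives $|\langle g\rangle|\ge\frac{4\sqrt3}{9}\,gU^2K_0$. For such a weight, no model with the same $g$, $U$ and threshold can exceed this amplitude by more than a factor of 1.3.

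## 6. Laboratory Bounds

Averaging eqs. (24) and (26) over the nuclear weight gives
$$|\langle g\rangle|\le\frac{27}{128}\,\kappa\,gU^2,\qquad|\langle g\rangle|\le\frac{3\sqrt3}{8}\,\frac{U^2\bar P}{f}. \tag{33}$$

To use these we need a limit on $U^2$ which holds for any number of neutrinos and does not assume that they decay visibly. As in ref. [4], lepton universality provides one. If the massive states are heavier than the pion and $\nu_\mu$ does not mix, the ratio of electron to muon couplings in pion decay is $\sqrt{1-U^2}$. The measured ratio, $0.9996\pm0.0012$ [10], gives
$$U^2<6\times10^{-3} \tag{34}$$
at two standard deviations. A fit which allows mixing with all three flavours finds $5.9\times10^{-3}$ at 90% c.l. for a neutrino heavier than the $W$ [11].

Eqs. (33) and (34) imply $|\langle g\rangle|\le1.3\times10^{-3}\,\kappa g$. Table 1 lists the corresponding half-lives.

| Element | $G_3$ ($10^{-18}\,{\rm y}^{-1}$) | ${\cal M}/g_A$ | Least $(\kappa gU^2)^2\,T_{1/2}$ (y) | Least $(\kappa g)^2\,T_{1/2}$ (y) |
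|---|---|---|---|---|
| $^{76}$Ge | 0.073 | 0.381 | $1.3\times10^{21}$ | $3.6\times10^{25}$ |
| $^{130}$Te | 1.51 | 0.199 | $2.3\times10^{20}$ | $6.4\times10^{24}$ |
| $^{136}$Xe | 1.47 | 0.160 | $3.7\times10^{20}$ | $1.0\times10^{25}$ |

*Table 1: Lower bounds on the charged-majoron half-life from eqs. (1) and (33). The last column also uses eq. (34). The phase-space factors and matrix elements are those of ref. [7], whose matrix elements keep the dominant weak-magnetism term and carry a quoted error of 20%. We take $g_A=1.27$.*

For $\kappa g=1$ the xenon bound is sixteen times the direct limit, and it remains the stronger of the two for all $\kappa g<4$. Conversely, a signal at the present sensitivity, eq. (2), would require
$$\kappa g\gtrsim4\qquad{\rm and}\qquad f\lesssim0.8\,\bar P. \tag{35}$$
The symmetry would have to be broken at or below the momentum scale of the nucleons.

Neutrinos lighter than the pion can be included by using eq. (31), which is additive over states. The heavy states then contribute at most $\kappa g/4$ times their total mixing. Each light state adds $g|V_{ei}|^2K(M_i)$, into which the mass-dependent limits of refs. [11], [12] can be inserted directly.

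Three qualifications apply to these numbers.

• *1:* We have not computed $\kappa$. It does not depend on the particle model, and it can be extracted from the momentum integrand of any calculation of ${\cal M}$.

• *2:* The bounds are on the tree amplitude. Loop corrections need not be small for couplings as large as those in eq. (35).

• *3:* We have not imposed cosmological constraints. They can only remove models, so they leave the upper bounds intact, but they may exclude the model which reaches them.

## 7. Conclusions

We have determined the largest tree-level coupling for charged-majoron emission that a renormalizable singlet sector can produce at a given neutrino momentum. It is $\frac{27}{128}gU^2$, independently of the symmetry group and the number of neutrinos. For this class of theories the question raised in ref. [8] has a negative answer: the suppression by mixing cannot be evaded. At small mixing, even its coefficient cannot be raised above the value attainable in the first model of Burgess and Cline.

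The conditions on the spectrum are also stronger than was previously stated. The electron neutrino must mix with two different masses, ideally about one and three times the typical nuclear momentum.

Unless the nuclear matrix element contains large cancellations, an $n=3$ signal near present sensitivities could not come from a weakly coupled singlet CMM which obeys eq. (34). It would point to strong coupling, to new particles with electroweak charges, or to one of the other $n=3$ modes of ref. [5], which we have not treated.

## Appendix A. The Neutrino Line

Here we derive eq. (11). Define $\hat m=m\gamma_L+m^*\gamma_R$ and $\check m=m^*\gamma_L+m\gamma_R$. Since $\not\!p\,\check m=\hat m\not\!p$, the propagator can be written in two ways:
$$(\not\!p-\hat m)^{-1}=(\not\!p+\check m)(p^2-\hat m\check m)^{-1}=(p^2-\check m\hat m)^{-1}(\not\!p+\check m).$$
Let $r,t$ be the vectors (9) at $s=-p^2$, and let $r',t'$ be those at $s=-p'^2$. Using $m^T=m$, we find
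$$(\not\!p-\hat m)^{-1}\gamma_Le=-(\not\!p\,r+t)\,\gamma_L,\qquad e^T\gamma_L(\not\!p'-\hat m)^{-1}=-\gamma_L\,(\not\!p'\,r'^T+t'^T).$$
We insert the vertex $a\gamma_L+b\gamma_R$ between these two factors. The terms with one gamma matrix vanish between the projectors, which leaves $\Sigma\gamma_L$ with
$$\Sigma=t'^Ta\,t+(r'^Tb\,r)\not\!p'\not\!p.$$

Now set $p=\ell+k/2$ and $p'=\ell-k/2$. Both coefficients are even in $k$, because $a$ and $b$ are symmetric. Also
$$\not\!p'\not\!p=\ell^2-\tfrac14k^2+\tfrac12[\not\!\ell,\not\!k].$$
Expanding to first order in $k$ gives eq. (11).

## Appendix B. The Normalization of the Effective Coupling

We check that a constant $\Phi$ equals the coupling $\langle g\rangle$ of ref. [7]. We do so by comparing with the $n=1$ decay, for which the neutrino line is $-\langle g\rangle/s$.

With both electron wavefunctions evaluated at the nucleus, Fermi statistics retains only their scalar bilinear. The neutrino line therefore enters through $\frac12{\rm Tr}[\gamma_R\gamma^\alpha\Sigma\gamma^\beta]\,J_{1\alpha}J_{2\beta}$, where $J_{1,2}$ are the nucleon currents.

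For $\Sigma=1$ this is $J_1\cdot J_2$, which contains the usual Gamow-Teller operator $g_A^2\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. For $\Sigma=\frac12[\not\!\ell,\not\!k]$ the half-trace is
$$\ell^\alpha k^\beta-k^\alpha\ell^\beta\pm i\epsilon^{\alpha\beta\mu\nu}\ell_\mu k_\nu.$$
In a $0^+\to0^+$ transition only the component $k^0=\omega$ contributes.

The spatial currents contain $g_A\boldsymbol\sigma\pm if_W\,\boldsymbol\sigma\times\boldsymbol\ell/2m_p$, with opposite signs for the two nucleons and $f_W\simeq4.7$. Up to a phase, the $\epsilon$ term becomes
$$\frac{\omega g_Af_W}{m_p}\,(\boldsymbol\sigma_1\times\boldsymbol\ell)\cdot(\boldsymbol\sigma_2\times\boldsymbol\ell)=\frac{2\omega g_Af_W}{3m_p}\;l^2\left(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-\tfrac12S_{12}\right).$$
Here $l=|\boldsymbol\ell|$ and $S_{12}=3(\boldsymbol\sigma_1\cdot\hat{\boldsymbol\ell})(\boldsymbol\sigma_2\cdot\hat{\boldsymbol\ell})-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$.

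With closure energy $\bar E$, the energy integral turns $1/s$ into $1/[l(l+\bar E)]$, up to a constant. Differentiating with respect to $l^2$ shows that it turns $1/s^2$ into $(l+\bar E/2)/[l^3(l+\bar E)^2]$, with the same constant. The $n=1$ transition operator is thus replaced by
$$2R\omega\times\frac{g_Af_W}{3Rm_p}\;\frac{l+\bar E/2}{l\,(l+\bar E)^2}\left(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-\tfrac12S_{12}\right),$$
where $R$ is the nuclear radius.

The second factor is the operator whose matrix element is called $M_2$ in ref. [7]. It is linear in $g_A$, as assumed in Table 1. The square of the first factor converts the $n=1$ phase-space integral into $G_3$. Hence $\langle g\rangle=\Phi$ when $\Phi$ is constant.

## References

[1] S. Al Kharusi *et al.* (EXO-200), arXiv:2109.01327.

[2] A. Gando *et al.* (KamLAND-Zen), Phys. Rev. **C86** (2012) 021601; GERDA Collaboration, arXiv:2209.01671; CUPID-0 Collaboration, arXiv:2209.09490; PandaX Collaboration, arXiv:2512.04849.

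[3] Y. Chikashige, R.N. Mohapatra and R.D. Peccei, Phys. Lett. **98B** (1981) 265; G.B. Gelmini and M. Roncadelli, Phys. Lett. **99B** (1981) 411; H.M. Georgi, S.L. Glashow and S. Nussinov, Nucl. Phys. **B193** (1981) 297.

[4] C.P. Burgess and J.M. Cline, Phys. Rev. **D49** (1994) 5925, hep-ph/9307316; see also Phys. Lett. **B298** (1993) 141.

[5] C.D. Carone, Phys. Lett. **B308** (1993) 85; P. Bamert, C.P. Burgess and R.N. Mohapatra, Nucl. Phys. **B449** (1995) 25.

[6] M. Hirsch, H.V. Klapdor-Kleingrothaus, S.G. Kovalenko and H. Päs, Phys. Lett. **B372** (1996) 8.

[7] J. Kotila and F. Iachello, arXiv:2104.02327; J. Kotila, J. Barea and F. Iachello, Phys. Rev. **C91** (2015) 064310.

[8] C. Barbero, J.M. Cline, F. Krmpotić and D. Tadić, hep-ph/9511437; see also hep-ph/9609421.

[9] R. Cepedello, F.F. Deppisch, L. González, C. Hati and M. Hirsch, Phys. Rev. Lett. **122** (2019) 181801; *Scalarful double beta decay*, arXiv:2511.19173.

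[10] A. Aguilar-Arevalo *et al.* (PIENU), Phys. Rev. Lett. **115** (2015) 071801.

[11] A. de Gouvêa and A. Kobach, arXiv:1511.00683.

[12] D.A. Bryman and R. Shrock, arXiv:1904.06787; arXiv:1909.11198.
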